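\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prox}{\operatorname{prox}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact stepsize region of the primal-dual three-operator splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all constant stepsizes for which the primal-dual three-operator splitting PD3O converges on convex problems $\min_x f(x)+g(x)+h\square l(Ax)$. Let $\gamma$ and $\delta$ be the primal and dual stepsizes, and let $L_f$ and $L_{l^*}$ be the Lipschitz constants of $\nabla f$ and $\nabla l^*$. The algorithm converges on every such problem with a saddle point if and only if $\gamma L_f<2$ and $\gamma\delta\|A\|^2<(1-\delta L_{l^*}/2)\Lambda$, where $\Lambda=(1+4t)/(1+t)^2$ and $t=\min\{1/2,\sqrt{1-\gamma L_f/2}\}$. The number $\Lambda$ always exceeds the known limit $1$, and it equals $4/3$ whenever $\gamma L_f\le 3/2$. This answers a question of Dai and Yan. In the new part of the region, the iteration may fail to be nonexpansive in every norm. Nevertheless, we prove in the whole region that the iterates converge weakly, the squared fixed-point residual of the last iterate is $o(1/k)$, and the ergodic primal-dual gap is $O(1/k)$. On the boundary and beyond it, we construct orbits of period two.

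\medskip
\noindent\textbf{Keywords:} primal-dual $\cdot$ three-operator splitting $\cdot$ tight stepsize condition $\cdot$ last-iterate rate $\cdot$ cyclic monotonicity
\end{abstract}

\section{Introduction}

Let $\cX$ and $\cS$ be real Hilbert spaces and $A:\cX\to\cS$ a bounded linear operator with adjoint $A^\top$. We consider the problem
\begin{equation}\label{eq:problem}
\min_{x\in\cX}\ f(x)+g(x)+h\square l(Ax),
\end{equation}
where the four functions are proper, lower semi-continuous, and convex, and $\square$ denotes infimal convolution. The function $f$ and the conjugate $l^*$ are smooth, while $g$ and $h$ are accessed through proximal mappings. If $l$ is the indicator function $\iota_{\{0\}}$, then $l^*=0$ and the last term is $h(Ax)$. Typical instances are the fused lasso and constrained total variation reconstruction. The saddle function associated with~\eqref{eq:problem} is
\[
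\cL(x,s)=f(x)+g(x)+\ip{Ax}{s}-h^*(s)-l^*(s).
\]

Yan~\cite{Yan} introduced the Primal-Dual Three-Operator splitting (PD3O) for this problem:
\begin{subequations}\label{eq:pd3o}
\begin{align}
x^k&=\prox_{\gamma g}(z^k),\\
s^{k+1}&=\prox_{\delta h^*}\big((I-\gamma\delta AA^\top)s^k-\delta\nabla l^*(s^k)+\delta A(2x^k-z^k-\gamma\nabla f(x^k))\big),\\
z^{k+1}&=x^k-\gamma\nabla f(x^k)-\gamma A^\top s^{k+1}.
\end{align}
\end{subequations}
We write $(z^{k+1},s^{k+1})=T(z^k,s^k)$. Among its special cases are Chambolle-Pock~\cite{CP}, the Proximal Alternating Predictor-Corrector (PAPC)~\cite{LV,CHZ,DST}, and Davis-Yin~\cite{DavisYin}. The main result of~\cite{Yan}, Theorem~1 there, gives weak convergence and an $o(1/k)$ rate for the squared fixed-point residual. It requires $\gamma L_f<2$, $\gamma\delta\|A\|^2\le1$, and a condition on $l^*$. Its proof shows that $T$ is averaged in a metric built from $I-\gamma\delta AA^\top$, so it does not reach larger products $\gamma\delta$.

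Larger products are known to work when one of the functions is absent. The sharp bound is $\gamma\delta\|A\|^2<4/3$ both for PAPC~\cite{LiYan} and for Chambolle-Pock~\cite{YanLi,MCJH,BUG}, and the same constant appears in linearized ADMM~\cite{HMY}. With three functions, Yan and Li~\cite{YanLi} enlarged the region of the related algorithm AFBA/PDDY~\cite{LP,SCMR}. Recently, Dai and Yan~\cite{DaiYan} showed by a two-dimensional example that PD3O does not converge on the whole rectangle $\gamma L_f<2$, $\gamma\delta\|A\|^2<4/3$. They left open whether PD3O admits any relaxation of $\gamma\delta\|A\|^2\le 1$.

We answer this question by finding the exact region. For $0\le\xi<2$, define
\begin{equation}\label{eq:Lambda}
\Lambda(\xi)=\frac{1+4t}{(1+t)^2}\qquad\text{with}\qquad t=\min\Big\{\frac12,\sqrt{1-\xi/2}\Big\}.
\end{equation}
This function equals $4/3$ on $[0,3/2]$ and then decreases, with limit $1$ at $\xi=2$. The contributions of the paper are the following.
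\begin{itemize}
\item PD3O converges on every problem with a saddle point and given constants $L_f$, $L_{l^*}$, $\|A\|$ if and only if
\begin{equation}\label{eq:scalar}
\gamma L_f<2\qquad\text{and}\qquad \frac{\gamma\delta\|A\|^2}{\Lambda(\gamma L_f)}+\frac{\delta L_{l^*}}{2}<1 .
\end{equation}
Sufficiency is Theorem~\ref{thm:main} and necessity is Theorem~\ref{thm:sharp}. Both are proved in an operator form that contains the hypotheses of~\cite[Theorem~1]{Yan}.
\item In the whole region, the squared fixed-point residual of the \emph{last} iterate is $o(1/k)$, although $T$ need not be nonexpansive in any norm. We know of no earlier bound of this form for $\gamma\delta\|A\|^2>1$, even for Chambolle-Pock.
\item In the whole region, the ergodic primal-dual gap is $O(1/k)$, and an error bound implies linear convergence.
\end{itemize}

Section~\ref{sec:compare} relates~\eqref{eq:scalar} to earlier conditions. Section~\ref{sec:analysis} proves convergence and the rates. Section~\ref{sec:examples} contains the examples that show sharpness, and Section~\ref{sec:conclusion} lists what remains open.

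\section{Connections to existing results}\label{sec:compare}

We measure the smoothness of $l^*$ by a bounded self-adjoint operator $N\succeq0$ such that $\frac12\|s\|_N^2-l^*(s)$ is convex, where $\|s\|_N^2=\ip{s}{Ns}$. One may always take $N=L_{l^*}I$. The operator form of~\eqref{eq:scalar} is
\begin{equation}\label{eq:cond}
\gamma L_f<2\qquad\text{and}\qquad
\frac{\gamma\delta}{\Lambda(\gamma L_f)}AA^\top+\frac{\delta}{2}N\preceq(1-\varepsilon)I\quad\text{for some }\varepsilon\in(0,1).
\end{equation}

\subsection{The original condition for PD3O}
Put $P=\gamma\delta AA^\top$. The hypotheses of~\cite[Theorem~1]{Yan} give $P\preceq I$ and a number $\beta>\gamma/2$ for which $L_f=1/\beta$ and $N=\frac{\gamma}{\delta\beta}(I-P)$ are admissible. The operator in~\eqref{eq:cond} is then
\[
\frac{1}{\Lambda}P+\frac{\gamma}{2\beta}(I-P)\preceq\max\Big\{\frac1\Lambda,\frac{\gamma}{2\beta}\Big\}I,
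\]
so~\eqref{eq:cond} holds. In particular, the degenerate case $\|P\|=1$, which includes Davis-Yin, lies in the interior of the region. For $l^*=0$, the admissible product $\gamma\delta$ grows by a third when $\gamma L_f\le3/2$. It grows by more than $26\%$ at $\gamma L_f=1.9$, and still by more than $11\%$ at $\gamma L_f=1.99$.

\subsection{Special cases and related algorithms}

\textbf{PAPC.} For $g=0$, Li and Yan~\cite{LiYan} proved convergence when $\gamma L_f<2$ and $\frac34\gamma\delta\|A\|^2+\frac12\delta L_{l^*}<1$. By~\eqref{eq:scalar}, an arbitrary $g$ can be added without reducing this range exactly when $\gamma L_f\le3/2$.

\textbf{Chambolle-Pock and Condat-V\~u.} For $f=0$, the iteration is the Condat-V\~u algorithm~\cite{Condat,Vu} with $s$ in the role of the primal variable and $l^*$ as the smooth term. Condition~\eqref{eq:scalar} becomes $\frac34\gamma\delta\|A\|^2+\frac12\delta L_{l^*}<1$. For $l^*=0$, this is the known bound for Chambolle-Pock.

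\textbf{AFBA/PDDY.} This is a different iteration for the same problem. Its conditions are included in Table~\ref{tab:compare} for reference.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Algorithm & Bound on $\gamma\delta\|A\|^2$ & Reference\\\hline
Chambolle-Pock ($f=0$) & $<4/3$, sharp & \cite{YanLi,MCJH,BUG}\\
PAPC ($g=0$) & $<4/3$, sharp & \cite{LiYan}\\
AFBA/PDDY & $<(8-2\xi)/(6-\xi)$ & \cite{YanLi}\\
AFBA/PDDY & $<(2\xi-3+\sqrt{9-4\xi})/\xi$ & \cite{DaiYan}\\
PD3O & $\le1$ & \cite{Yan}\\
PD3O & $<\Lambda(\xi)$, sharp & this paper\\\hline
\end{tabular}
\caption{Stepsize conditions for $l^*=0$ and $\xi=\gamma L_f<2$.}\label{tab:compare}
\end{table}

Our method has two predecessors. Banert, Upadhyaya, and Giselsson~\cite{BUG} analyze Chambolle-Pock with subgradient inequalities between consecutive iterates, taken in both directions, and we use such inequalities for $f$, $g$, $h^*$, and $l^*$. The sums $J_n$ below are finite-horizon forms of the Zames-Falb inequalities of control theory~\cite{ZF,WB}, which were applied to optimization algorithms in~\cite{LRP}. Our additions are a choice of weights that is exact along the whole boundary of~\eqref{eq:cond}, and the use of one estimate both for the distance to a solution and, after filtering, for the residual.

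\section{Convergence in the whole region}\label{sec:analysis}

\subsection{Notation and preliminaries}\label{sec:prelim}

\begin{assumption}\label{ass}
The functions $f,g,h,l$ are proper, lower semi-continuous, and convex. The function $f$ has an $L_f$-Lipschitz gradient, $l^*$ is differentiable, and $\frac12\|\cdot\|_N^2-l^*$ is convex. The function $\cL$ has a saddle point.
\end{assumption}

The saddle points of $\cL$ are the zeros of the maximal monotone operator
\[
F(x,s)=\big(\partial g(x)+\nabla f(x)+A^\top s\big)\times\big(\partial h^*(s)+\nabla l^*(s)-Ax\big).
\]
They correspond to the fixed points $(z^*,s^*)$ of $T$ through $x^*=\prox_{\gamma g}(z^*)$ and $z^*=x^*-\gamma\nabla f(x^*)-\gamma A^\top s^*$, as one reads off from~\eqref{eq:pd3o}. On $\cX\times\cS$, we use the norm
\[
\|(z,s)\|^2=\|z\|^2+\tfrac{\gamma}{\delta}\|s\|^2 .
\]
The letters $C$ and $c$ denote positive constants that depend only on $\gamma L_f$ and $\varepsilon$. They may change from line to line.

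\medskip\noindent\textbf{Normalization.}
Replace $s$ by $\sqrt{\gamma/\delta}\,s$, $A$ by $\sqrt{\gamma\delta}\,A$, the functions $f,g$ by $\gamma f,\gamma g$, and the functions $h^*,l^*$ by $\gamma h^*(\sqrt{\delta/\gamma}\,\cdot)$, $\gamma l^*(\sqrt{\delta/\gamma}\,\cdot)$. Then~\eqref{eq:pd3o} becomes the same iteration with unit stepsizes, and $L_f$, $N$, $\cL$ become $\gamma L_f$, $\delta N$, $\gamma\cL$. \emph{We therefore take $\gamma=\delta=1$ in all lemmas and proofs.}

Let $u^k=z^k-x^k\in\partial g(x^k)$, $w^k=\nabla f(x^k)$, and $r^k=\nabla l^*(s^k)$. For $k\ge1$, let $v^k\in\partial h^*(s^k)$ be the subgradient produced by the proximal step. For $\omega=(x,u,w,s,v,r)$, define the linear maps
\[
\cP\omega=(x+u+A^\top s,\ s+v),\qquad
\cQ\omega=\big(x-w,\ s-r+A(x-u-w-A^\top s)\big).
\]
Since $\cQ$ ignores $v$, the value of $v^0$ is irrelevant, and the iteration reads
\begin{equation}\label{eq:linear}
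\cP\omega^{k+1}=\cQ\omega^k\qquad(k\ge0).
\end{equation}
In the same way, a fixed point of $T$ gives $\omega^*$ with $\cP\omega^*=\cQ\omega^*$. Under~\eqref{eq:cond}, we have $\|A\|^2\le4/3$ and $\|N\|\le2$. Hence $\cQ\omega^k$ is a $C$-Lipschitz function of $(z^k,s^k)$.

\medskip\noindent\textbf{Parameters.}
Assume~\eqref{eq:cond}. Choose $t$ slightly below $\min\{1/2,\sqrt{1-L_f/2}\}$, and put
\[
\lambda=\frac{1+4t}{(1+t)^2},\qquad \bar L=2(1-t^2),\qquad L=\frac{L_f+\bar L}{2}.
\]
Add a small positive multiple of $I$ to $N$, and replace $\varepsilon$ by $\varepsilon/3$. These choices, which depend only on $L_f$ and $\varepsilon$, can be made so that $N$ has a bounded inverse and
\begin{equation}\label{eq:margin}
0<t<\tfrac12,\qquad L_f<L<\bar L,\qquad \tfrac1\lambda AA^\top+\tfrac12N\preceq(1-\varepsilon)I .
\end{equation}
With $\varrho=1+2t^2$, define the positive numbers
\[
\alpha=\frac{t(2-t)}{\varrho},\quad
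\theta=\frac{t(1+4t)}{\varrho},\quad
\eta=\frac{t(1-2t)(1+4t)}{(1+t)\varrho},\quad
\chi=\frac{1-2t}{\varrho},\quad
\kappa=\frac{2}{\bar L}-\frac1{1+\alpha}.
\]
We have $1+\alpha=(1+t)^2/\varrho$, $1+2\alpha=(1+4t)/\varrho$, and $\alpha+\theta=3t(1+t)/\varrho$. Substitution gives the identities
\begin{equation}\label{eq:ident}
\lambda=\frac{1+2\alpha}{1+\alpha},\qquad
\frac{(\alpha+\theta)^2}{1+\alpha}=2\theta-\alpha,\qquad
\frac{\alpha(\alpha+\theta)}{1+\alpha}=\theta+\eta-\alpha,\qquad
\frac{\alpha+\eta}{\bar L}=\alpha-\frac\kappa4 ,
\end{equation}
and the inequalities
\begin{equation}\label{eq:signs}
\begin{aligned}
1-\theta&=\frac{(1+t)(1-2t)}{\varrho}>0,&
1-2\alpha-\chi^2&=\frac{2t^2(1-2t)^2}{\varrho^2}>0,\\
\alpha-\eta&=\frac{t(1-t+7t^2)}{(1+t)\varrho}>0,&\qquad
2\alpha+\chi-\frac{\lambda\bar L}{2}&=\frac{2t^2(1-2t)^2}{(1+t)\varrho}>0.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Cyclic monotonicity.}
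A sequence of pairs $(a^k,b^k)_{k\ge0}$ is \emph{cyclically monotone} if there are real numbers $\phi_k$ such that
\[
G_{ij}:=\phi_i-\phi_j-\ip{b^j}{a^i-a^j}\ge0\qquad\text{for all }i,j.
\]
Any sequence in the graph of $\partial g$ or $\partial h^*$ has this property. So does any sequence of pairs $(x-\nabla f(x)/L,\nabla f(x))$. Indeed, with $\phi_i=f(x^i)-\|w^i\|^2/(2L)$, we get
\[
G_{ij}=f(x^i)-f(x^j)-\ip{w^j}{x^i-x^j}-\tfrac1{2L}\|w^i-w^j\|^2,
\]
which is nonnegative for a convex function with an $L$-Lipschitz gradient~\cite[Theorem~18.15]{BC}. The same argument in the inner product $\ip{\cdot}{N\cdot}$ applies to the pairs $(s-N^{-1}\nabla l^*(s),\nabla l^*(s))$.

For $q\in(0,1]$, the \emph{$q$-filter} of a sequence $(a^k)$ is the sequence $(a_k)$ given by
\[
a_0=0,\qquad a_{k+1}=qa_k+a^{k+1}-a^k .
\]
For $q=1$, this is $a_k=a^k-a^0$. For $q<1$, it is the deviation of $a^k$ from a moving average of the earlier terms. For sequences with $a_0=b_0=0$, let
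\[
J_n^{\mu,\nu,\tau}(a,b)=\tau\ip{a_n}{b_n}+\sum_{k=0}^{n-1}\Big(\ip{a_k}{b_k}+\ip{a_{k+1}-a_k}{\mu b_{k+1}-\nu b_k}\Big).
\]
We call the pair $(a,b)$ \emph{positive} if $J_n^{\mu,\nu,\tau}(a,b)\ge0$ for all $n$ and all triples with
\begin{equation}\label{eq:triples}
0\le\mu,\nu\le2,\qquad \tfrac12+\max\{0,\nu-\mu\}\le\tau\le2 .
\end{equation}

\begin{lemma}\label{lem:filter}
If $9/10\le q\le1$, then the $q$-filter of a cyclically monotone sequence is a positive pair.
\end{lemma}

\begin{proof}
For finitely supported real sequences $\pi,\pi'$, put $G(\pi,\pi')=\sum_{i,j}\pi_i\pi'_jG_{ij}$. If both $\pi$ and $\pi'$ sum to zero, then
\begin{equation}\label{eq:G}
G(\pi,\pi')=-\Big\langle\sum_i\pi_ia^i,\sum_j\pi'_jb^j\Big\rangle .
\end{equation}
Let $\one_k$ be the $k$th unit sequence, and define probability vectors by $m_0=\one_0$ and $m_{k+1}=qm_k+(1-q)\one_k$. By induction, $a_k=\sum_i(\one_k-m_k)_ia^i$, and likewise for $b_k$. The numbers
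\[
B_k=G(\one_k,m_k),\qquad B_k'=G(m_k,\one_k),\qquad E_k=G(m_k,m_k),\qquad H_k=B_k+B_k'
\]
are nonnegative and vanish at $k=0$. Since $G_{kk}=0$, we have
\[
\ip{a_k}{b_k}=H_k-E_k,\qquad E_{k+1}=q^2E_k+q(1-q)H_k .
\]
The recursion gives
\begin{equation}\label{eq:E}
E_n\le\frac1{10}\sum_{k<n}H_k,\qquad \sum_{k<n}E_k\le\frac12\sum_{k<n}H_k .
\end{equation}
Next, $q(\one_k-m_k)=\one_k-m_{k+1}$ and $G(\one_k,m_{k+1})=qB_k$. So~\eqref{eq:G} yields
\[
q\ip{a_k}{b_{k+1}}=-G_{k,k+1}+qB_k+B'_{k+1}-E_{k+1}\le qB_k+B'_{k+1}-E_{k+1}.
\]
Symmetrically, $q\ip{a_{k+1}}{b_k}\le qB'_k+B_{k+1}-E_{k+1}$. Because $0\le 1/q-1\le1/9$, it follows that
\begin{align*}
\ip{a_{k+1}-a_k}{b_{k+1}}&\ge B_{k+1}-B_k-\tfrac19B'_{k+1},\\
-\ip{a_{k+1}-a_k}{b_k}&\ge B_k-B_{k+1}+E_{k+1}-E_k-\tfrac19B_{k+1}.
\end{align*}
We sum these with weights $\mu$ and $\nu$, and then use~\eqref{eq:triples} and~\eqref{eq:E}:
\begin{align*}
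J_n^{\mu,\nu,\tau}(a,b)&\ge\tau(H_n-E_n)+\sum_{k<n}(H_k-E_k)+(\mu-\nu)B_n-\frac29\sum_{k\le n}H_k\\
&\ge\Big(\frac12-\frac29\Big)H_n+\Big(\frac12-\frac15-\frac29\Big)\sum_{k<n}H_k\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

The next two lemmas are purely algebraic. For $x,u,w\in\cX$ and $s\in\cS$, write $p=A^\top s$, $\tilde x=x-w/\bar L$, and
\[
V=\|s\|^2-\|p\|^2+\|x+u\|^2-2\alpha\ip{p}{x}+\alpha\|u+p+w\|^2+\Big(\frac{\alpha-\eta}{\bar L}-\frac\kappa2\Big)\|w\|^2 .
\]
A superscript $+$ marks the same expression evaluated at $(x^+,u^+,w^+,s^+)$.

\begin{lemma}[fundamental equality]\label{lem:fund}
Let $x,u,w,s,x^+,w^+,s^+$ be arbitrary. Define
\begin{gather*}
u^+=x-x^+-w-A^\top s^+,\qquad y=x^+-x,\qquad d=s^+-s,\\
e=-u-p,\qquad Y=(1+\alpha)e-\alpha w-(\alpha+\theta)y,
\end{gather*}
and
\begin{align*}
S_1&=\ip{x}{u}+\ip{y}{\theta u^+-(\alpha+\theta)u},\\
S_2&=\ip{s^++\alpha d}{-d+A(x-u-w-p)},\\
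S_3&=\ip{\tilde x}{w}+\ip{\tilde x^+-\tilde x}{\alpha w^+-\eta w}.
\end{align*}
Then
\[
2(S_1+S_2+S_3)=V-V^+-(1+2\alpha)\|d\|^2+2\ip{A^\top d}{Y}-\frac{\|Y\|^2}{1+\alpha}-\frac\kappa4\|w+w^+\|^2 .
\]
\end{lemma}

\begin{proof}
Write $[Z]=Z^+-Z$ for any expression $Z$. Since $e^+=y+w$, we have
\begin{align*}
2S_1&=-2\ip{e+p}{x-\alpha y}-2\theta\ip{y}{y+w-e+A^\top d},\\
2S_2&=-[\|s\|^2]-(1+2\alpha)\|d\|^2+2\ip{p+(1+\alpha)A^\top d}{x+e-w},\\
2S_3&=2\ip{x}{w}-\frac2{\bar L}\|w\|^2+2\ip{y}{\alpha w^+-\eta w}-\frac{\alpha+\eta}{\bar L}\|w^+-w\|^2-\frac{\alpha-\eta}{\bar L}[\|w\|^2].
\end{align*}
We rewrite three groups of terms in the sum. The terms containing $p$ or $A^\top d$ are
\[
2\ip{p}{\alpha y+e-w}+2\ip{A^\top d}{(1+\alpha)(x+e-w)-\theta y}
=2[\ip{p}{(1+\alpha)x-e}]+2\ip{A^\top d}{Y}.
\]
The other terms containing $x$ are
\[
2\ip{w-e}{x}=[2\ip{e}{x}-\|x\|^2]-\|y\|^2-2\ip{y}{w}.
\]
The only other term containing $e$ is
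\begin{align*}
2(\alpha+\theta)\ip{e}{y}={}&-\frac{\|Y\|^2}{1+\alpha}+\frac{\|\alpha w+(\alpha+\theta)y\|^2}{1+\alpha}-[(1+\alpha)\|e\|^2-2\alpha\ip{e}{w}]\\
&+(1+\alpha)\|y+w\|^2-2\alpha\ip{y+w}{w^+}.
\end{align*}
After these substitutions, the terms $\ip{y}{w^+}$ cancel. The coefficients of $\|y\|^2$ and $2\ip{y}{w}$ are
\[
\alpha-2\theta+\frac{(\alpha+\theta)^2}{1+\alpha}\qquad\text{and}\qquad\alpha-\theta-\eta+\frac{\alpha(\alpha+\theta)}{1+\alpha},
\]
and both vanish by~\eqref{eq:ident}. By the last identity in~\eqref{eq:ident}, the unbracketed terms in $w$ and $w^+$ alone are
\[
(2\alpha-\kappa)\|w\|^2-2\alpha\ip{w}{w^+}-\Big(\alpha-\frac\kappa4\Big)\|w^+-w\|^2
=-\Big(\alpha-\frac\kappa2\Big)[\|w\|^2]-\frac\kappa4\|w+w^+\|^2 .
\]
Finally, the bracketed terms add up to $-[V]$, because $x+u=x-e-p$ and $u+p+w=w-e$.
\end{proof}

\begin{lemma}\label{lem:coercive}
Let $\tau_1=(3+2\alpha-\chi)/2$ and $\tau_2=(1+2\alpha+\chi)/2$. For all $x,u,w,s$,
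\[
V-2\tau_1\ip{x}{u}-2\tau_2\ip{\tilde x}{w}-\tfrac12\|s\|_N^2\ge c\big(\|x\|^2+\|u\|^2+\|w\|^2+\|s\|^2\big).
\]
\end{lemma}

\begin{proof}
Compare coefficients, using $\lambda=(1+2\alpha)/(1+\alpha)$. The left side equals
\begin{align*}
&\Big(\|s\|^2-\frac1\lambda\|p\|^2-\frac12\|s\|_N^2\Big)+\frac{\|2\alpha p+(1+2\alpha)(u+w-x)\|^2}{2(1+2\alpha)}+\frac12\|u-w+\chi x\|^2\\
&\qquad+\frac{1-2\alpha-\chi^2}{2}\|x\|^2+\frac{(\alpha-\eta)+(2\alpha+\chi-\lambda\bar L/2)}{\bar L}\|w\|^2 .
\end{align*}
The first term is at least $\varepsilon\|s\|^2$ by~\eqref{eq:margin}, and the last two coefficients are positive by~\eqref{eq:signs}. The third term then controls $u$.
\end{proof}

\subsection{Convergence for general convex functions}

We first prove a stability estimate for approximate solutions of the linear recursion~\eqref{eq:linear}. Theorem~\ref{thm:main} will follow by applying it twice.

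\begin{lemma}[stability]\label{lem:stab}
Let $\omega_k=(x_k,u_k,w_k,s_k,v_k,r_k)$, $k\ge0$, be a sequence with $\omega_0=0$ such that the four pairs
\begin{equation}\label{eq:pairs}
(x,u),\qquad(s,v),\qquad(x-w/L,\,w),\qquad(s-N^{-1}r,\,r)
\end{equation}
are positive. Suppose that $\Theta=\sum_{k\ge0}\|\cP\omega_{k+1}-\cQ\omega_k\|$ is finite. Then
\[
\sup_k\big(\|x_k\|^2+\|u_k\|^2+\|s_k\|^2\big)+\sum_{k\ge0}\big(\|x_{k+1}-x_k\|^2+\|s_{k+1}-s_k\|^2+\|w_k\|^2\big)\le C\Theta^2 .
\]
\end{lemma}

\begin{proof}
Set $\bar u_0=0$, $\bar v_0=0$, and
\[
\bar u_{k+1}=x_k-x_{k+1}-w_k-A^\top s_{k+1},\qquad
\bar v_{k+1}=s_k-s_{k+1}-r_k+A(x_k-\bar u_k-w_k-A^\top s_k).
\]
Then $\sum_k(\|\bar u_k-u_k\|+\|\bar v_k-v_k\|)\le C\Theta$. Consider
\[
\Sigma_n=J_n^{\theta,\alpha+\theta,\tau_1}(x,\bar u)+J_n^{\alpha,0,1}(s,\bar v)+J_n^{\alpha,\eta,\tau_2}(x-w/L,w)+J_n^{\alpha,0,1}(s-N^{-1}r,r).
\]
By~\eqref{eq:signs}, we have $\eta<\alpha<1/2$, $\theta<1$, and $\chi<1$, so all four triples satisfy~\eqref{eq:triples}. Positivity and the bilinearity of $J_n$ give
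\begin{equation}\label{eq:lower}
\Sigma_n\ge-C\Theta\max_{k\le n}\big(\|x_k\|+\|s_k\|\big).
\end{equation}

For an upper bound, apply Lemma~\ref{lem:fund} to the step from $(x_k,\bar u_k,w_k,s_k)$ to $(x_{k+1},\bar u_{k+1},w_{k+1},s_{k+1})$, and attach the index $k$ to its quantities. All sums in this paragraph run over $0\le k<n$. The first three terms of $\Sigma_n$ are
\begin{align*}
J_n^{\theta,\alpha+\theta,\tau_1}(x,\bar u)&=\tau_1\ip{x_n}{\bar u_n}+\sum S_{1,k},\\
J_n^{\alpha,0,1}(s,\bar v)&=\sum S_{2,k}-\sum\ip{s_{k+1}+\alpha d_k}{r_k},\\
J_n^{\alpha,\eta,\tau_2}(x-w/L,w)&=\tau_2\ip{\tilde x_n}{w_n}+\sum S_{3,k}-\Big(\frac1L-\frac1{\bar L}\Big)J_n^{\alpha,\eta,\tau_2}(w,w).
\end{align*}
In the last line,
\[
J_n^{\alpha,\eta,\tau_2}(w,w)=\Big(\tau_2+\frac{\alpha-\eta}{2}\Big)\|w_n\|^2+\sum\Big(\|w_k\|^2+\frac{\alpha+\eta}{2}\|w_{k+1}-w_k\|^2\Big)\ge\sum\|w_k\|^2 .
\]
Write $|\cdot|$ for $\|\cdot\|_{N^{-1}}$. The terms of $2\Sigma_n$ that contain $r$ are
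\begin{align*}
&2J_n^{\alpha,0,1}(s-N^{-1}r,r)-2\sum\ip{s_{k+1}+\alpha d_k}{r_k}\\
&\quad=2\ip{s_n}{r_n}-(2+\alpha)|r_n|^2-\sum\Big(2\ip{d_k}{(1+\alpha)r_k-\alpha r_{k+1}}+2|r_k|^2+\alpha|r_{k+1}-r_k|^2\Big)\\
&\quad\le\frac12\|s_n\|_N^2+\frac{1+2\alpha}{2}\sum\|d_k\|_N^2 .
\end{align*}
The inequality follows from Young's inequality and the identity
\[
\frac{2}{1+2\alpha}|(1+\alpha)r-\alpha r'|^2-2|r|^2-\alpha|r'-r|^2=-\frac{\alpha}{1+2\alpha}|r+r'|^2 .
\]
Moreover, \eqref{eq:margin} and~\eqref{eq:ident} give
\[
(1+2\alpha)\Big(\|d\|^2-\frac12\|d\|_N^2\Big)\ge\varepsilon\|d\|^2+(1+\alpha)\|A^\top d\|^2 .
\]
Now sum the fundamental equality, note that $V_0=0$, and apply Lemma~\ref{lem:coercive} at index $n$. The result is
\begin{equation}\label{eq:upper}
\begin{aligned}
2\Sigma_n\le{}&-c\big(\|x_n\|^2+\|\bar u_n\|^2+\|s_n\|^2\big)\\
&-\sum\Big(\varepsilon\|d_k\|^2+\frac{\|Y_k-(1+\alpha)A^\top d_k\|^2}{1+\alpha}+2\Big(\frac1L-\frac1{\bar L}\Big)\|w_k\|^2\Big).
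\end{aligned}
\end{equation}

Let $\Phi_n=\|x_n\|^2+\|\bar u_n\|^2+\|s_n\|^2+\sum_{k<n}(\|d_k\|^2+\|Y_k\|^2+\|w_k\|^2)$. By~\eqref{eq:lower} and~\eqref{eq:upper}, $\Phi_n\le C\Theta\max_{k\le n}\Phi_k^{1/2}$ for every $n$. Hence $\Phi_n\le C\Theta^2$ for every $n$. This also bounds $\|u_n\|$ and $\|e_n\|$ by $C\Theta$.

It remains to bound $y_k=x_{k+1}-x_k=e_{k+1}-w_k$. We have
\[
(1+\alpha)e_k=(\alpha+\theta)e_{k+1}+Y_k-\theta w_k .
\]
The triangle inequality in $\ell^2$ gives
\[
(1-\theta)\Big(\sum_{k<n}\|e_k\|^2\Big)^{1/2}\le(\alpha+\theta)\|e_n\|+C\Theta\le C\Theta .
\]
Since $\theta<1$, we obtain $\sum_k\|y_k\|^2\le C\Theta^2$.
\end{proof}

The following one-step inequality is a variant of the gap estimate in~\cite{Yan}. It does not need $M=I-AA^\top$ to be positive semidefinite. Write $\Delta z=z^{k+1}-z^k$ and $\Delta s=s^{k+1}-s^k$. From~\eqref{eq:linear},
\begin{equation}\label{eq:kkt}
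u^k+w^k+A^\top s^{k+1}=-\Delta z,\qquad v^{k+1}+r^k-Ax^k=A\Delta z-M\Delta s .
\end{equation}

\begin{lemma}\label{lem:gap}
Let $(x^*,s^*)$ be a saddle point and $w^*=\nabla f(x^*)$. For $x\in\dom g$ and $s\in\dom h^*$, put $z=x-w^*-A^\top s$ and $W_k=\|z^k-z\|^2+\ip{s^k-s}{M(s^k-s)}$. Then
\[
2\big(\cL(x^k,s)-\cL(x,s^{k+1})\big)\le W_k-W_{k+1}+\|w^k-w^*\|^2+\|s^{k+1}-s^k\|^2 .
\]
\end{lemma}

\begin{proof}
By convexity and the smoothness of $l^*$, the difference $\cL(x^k,s)-\cL(x,s^{k+1})$ is at most
\[
\ip{u^k+w^k+A^\top s^{k+1}}{x^k-x}+\ip{v^{k+1}+r^k-Ax^k}{s^{k+1}-s}+\tfrac12\|\Delta s\|_N^2 .
\]
Use~\eqref{eq:kkt} and $x^k-x-A^\top(s^{k+1}-s)=z^{k+1}-z+w^k-w^*$. Twice the last expression becomes
\[
W_k-W_{k+1}-\|\Delta z\|^2-2\ip{\Delta z}{w^k-w^*}+\ip{\Delta s}{(N-M)\Delta s}.
\]
The claim follows from Young's inequality and $N-M\preceq I$, which is a consequence of~\eqref{eq:margin}.
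\end{proof}

\begin{theorem}[convergence and last-iterate rate]\label{thm:main}
Suppose that Assumption~\ref{ass} and condition~\eqref{eq:cond} hold. Let $(z^k,s^k)$ be generated by PD3O from any starting point, let $(z^*,s^*)$ be any fixed point of $T$, and put
\[
D_k=\|(z^k,s^k)-(z^*,s^*)\|,\qquad R_k=\|T(z^k,s^k)-(z^k,s^k)\|.
\]
There is a constant $C$, depending only on $\gamma L_f$ and $\varepsilon$, such that the following hold.
\begin{enumerate}
\item[1)] $D_k\le CD_j$ for all $k\ge j$, and $\sum_{k\ge j}R_k^2\le CD_j^2$.
\item[2)] $R_k\le CR_j$ for all $k\ge j$.
\item[3)] $R_k^2\le CD_0^2/(k+1)$ for all $k$, and $R_k^2=o(1/k)$.
\item[4)] $(z^k,s^k)$ converges weakly to a fixed point $(\bar z,\bar s)$ of $T$. Moreover, $x^k$ converges weakly to $\bar x=\prox_{\gamma g}(\bar z)$, and $(\bar x,\bar s)$ is a saddle point of $\cL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since any iterate can serve as a starting point, it suffices to prove 1) and 2) for $j=0$.

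1) Let $(\omega_k)$ be the $1$-filter of $\omega^*,\omega^1,\omega^2,\dots$, so that $\omega_k=\omega^k-\omega^*$ for $k\ge1$. The pairs~\eqref{eq:pairs} are positive by Lemma~\ref{lem:filter}. By~\eqref{eq:linear}, $\cP\omega_{k+1}=\cQ\omega_k$ for $k\ge1$, while $\cP\omega_1-\cQ\omega_0=\cQ(\omega^0-\omega^*)$. Thus $\Theta\le CD_0$. Lemma~\ref{lem:stab} gives $D_k\le CD_0$ and
\begin{equation}\label{eq:summable}
\sum_{k\ge0}\big(\|x^{k+1}-x^k\|^2+\|s^{k+1}-s^k\|^2+\|w^k-w^*\|^2\big)\le CD_0^2 ,
\end{equation}
where the term $k=0$ is bounded using $D_1\le CD_0$. Since $z^{k+1}=x^k-w^k-A^\top s^{k+1}$ and $R_0\le D_0+D_1$, we get $\sum_kR_k^2\le CD_0^2$.

2) Let $q=9/10$, and let $(\omega_k)$ be the $q$-filter of $\omega^1,\omega^2,\dots$, so that
\begin{equation}\label{eq:filtered}
\omega_0=0,\qquad \omega_{k+1}=q\omega_k+\omega^{k+2}-\omega^{k+1}.
\end{equation}
Again the pairs~\eqref{eq:pairs} are positive by Lemma~\ref{lem:filter}. By~\eqref{eq:linear}, $\cP\omega_1-\cQ\omega_0=\cQ(\omega^1-\omega^0)$, and
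\[
\cP\omega_{k+1}-\cQ\omega_k=q(\cP\omega_k-\cQ\omega_{k-1})\qquad(k\ge1).
\]
Hence $\Theta=10\|\cQ(\omega^1-\omega^0)\|\le CR_0$. By Lemma~\ref{lem:stab}, $\|(x_k+u_k,s_k)\|\le CR_0$ for all $k$. Now~\eqref{eq:filtered} gives
\[
R_{k+1}=\|(x_{k+1}+u_{k+1},s_{k+1})-q(x_k+u_k,s_k)\|\le CR_0 .
\]

3) By 2) and 1), $(k+1)R_k^2\le C\sum_{j\le k}R_j^2\le CD_0^2$. Likewise, $kR_k^2\le C\sum_{k/2\le j\le k}R_j^2\to0$.

4) By~\eqref{eq:summable}, $w^k\to w^*$ strongly. In particular, $w^*$ is the same for all saddle points. By~\eqref{eq:kkt},
\begin{equation}\label{eq:residual}
\big(-\Delta z,\ A\Delta z-M\Delta s+r^{k+1}-r^k\big)\in F(x^k,s^{k+1}),
\end{equation}
and this element has norm at most $CR_k\to0$. The graph of a maximal monotone operator is sequentially closed in the weak-strong topology. So every weak cluster point of the bounded sequence $(x^k,s^{k+1})$ is a saddle point.

Let $(x',s')$ and $(x'',s'')$ be two such cluster points. Use them as $(x,s)$ in Lemma~\ref{lem:gap}, and denote the resulting quantities by $z',W_k'$ and $z'',W_k''$. The left side in that lemma is then nonnegative. The sequences $W'_k$ and $W''_k$ are bounded, so by~\eqref{eq:summable} they converge. Their difference is a continuous affine function of $(z^k,s^k)$. Since $z^{k+1}=x^k-w^k-A^\top s^{k+1}$, both $(z',s')$ and $(z'',s'')$ are weak cluster points of $(z^k,s^k)$. The affine function therefore takes the same value at these two points, which means
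\begin{align*}
0&=\|z'-z''\|^2+\ip{s'-s''}{M(s'-s'')}\\
&=\|x'-x''\|^2-2\ip{A(x'-x'')}{s'-s''}+\|s'-s''\|^2 .
\end{align*}
At a saddle point, $-A^\top s\in\partial(f+g)(x)$. Monotonicity thus gives $\ip{A(x'-x'')}{s'-s''}\le0$, and the two cluster points coincide. Hence $(x^k,s^{k+1})$ converges weakly to a saddle point $(\bar x,\bar s)$, and $z^k$ converges weakly to $\bar z=\bar x-w^*-A^\top\bar s$.
\end{proof}

\begin{remark}\label{rem:mono}
Under the hypotheses of~\cite{Yan}, the operator $T$ is nonexpansive in a suitable (semi)norm, in which distances and residuals are monotone. This mechanism is lost as soon as $\gamma\delta\|A\|^2>1$; see Section~\ref{sec:nonexp}. Parts 1) and 2) replace it with monotonicity up to a constant.
\end{remark}

\subsection{Ergodic rate of the primal-dual gap}

For $\gamma\delta\|A\|^2\le1$, the $O(1/k)$ rate of the gap was proved in~\cite{Yan} when $\gamma L_f\le1$, and in~\cite{DaiYan} when $\gamma L_f<2$ and $l^*=0$. Following~\cite{DaiYan}, we allow positive error terms in the one-step inequality and use their summability.

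\begin{theorem}
Under the hypotheses of Theorem~\ref{thm:main}, let $x^*=\prox_{\gamma g}(z^*)$, $\bar x^k=\frac1{k+1}\sum_{i=0}^kx^i$, and $\bar s^{k+1}=\frac1{k+1}\sum_{i=0}^ks^{i+1}$. For all $x\in\dom g$ and $s\in\dom h^*$,
\[
\cL(\bar x^k,s)-\cL(x,\bar s^{k+1})\le\frac{C}{\gamma(k+1)}\Big(D_0^2+\|(x,s)-(x^*,s^*)\|^2\Big).
\]
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:gap} over the first $k+1$ steps and apply Jensen's inequality. The error terms add up to at most $CD_0^2$ by~\eqref{eq:summable}. By part 1) of Theorem~\ref{thm:main}, $|W_i|\le C(D_0^2+\|(x,s)-(x^*,s^*)\|^2)$ for every $i$.
\end{proof}

\subsection{Linear convergence under an error bound}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, let $\delta_k$ be the distance from $(z^k,s^k)$ to the set of fixed points of $T$. If $\delta_k\le KR_k$ for some $K$ and all $k$, then $(z^k,s^k)$ converges strongly at an R-linear rate. This is the case if $f+g$ and $h^*+l^*$ are strongly convex.
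\end{corollary}

\begin{proof}
Apply part 3) of Theorem~\ref{thm:main} from the iterate $j$ and minimize over the fixed points. This gives $\delta_{j+m}^2\le CK^2\delta_j^2/(m+1)$. For a fixed $m\ge4CK^2$, the distance is therefore halved every $m$ steps. Since $R_k\le C\delta_k$ by part 1), the steps decay geometrically, which proves the first claim.

In the strongly convex case, $F$ is strongly monotone. By~\eqref{eq:residual}, $\|(x^k,s^{k+1})-(x^*,s^*)\|$ is bounded by a multiple of $R_k$. The same then holds for $D_{k+1}$, and for $D_k\le D_{k+1}+R_k$.
\end{proof}

\section{Sharpness examples}\label{sec:examples}

\subsection{Orbits of period two}

Dai and Yan~\cite{DaiYan} obtained divergence at a point of the rectangle from a two-dimensional problem on which the iteration is linear. The examples below are of the same kind. They cover the entire complement of the region, and they apply to any prescribed operator $A$.

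\begin{theorem}[necessity]\label{thm:sharp}
Let $\dim\cX\ge2$, and let $A$, $N$, $L_f$, $\gamma$, $\delta$ be given. Suppose that either $\gamma L_f\ge2$, or $\gamma L_f<2$ and some unit vector $s_0\in\cS$ satisfies
\[
\frac{\gamma\delta}{\Lambda(\gamma L_f)}\|A^\top s_0\|^2+\frac\delta2\|s_0\|_N^2\ge1 .
\]
Then there are functions $f,g,h,l$ satisfying Assumption~\ref{ass} and a starting point $(z^0,s^0)\ne0$ such that $(z^k,s^k)=(-1)^k(z^0,s^0)$ for all $k$.
\end{theorem}

\begin{proof}
We normalize to $\gamma=\delta=1$ and specify $h$ and $l$ through their conjugates. In each case, the origin is a saddle point and $T$ is linear. So it suffices to find $(z,s)\ne0$ with $T(z,s)=-(z,s)$.

If $L_f\ge2$, take $f=\|\cdot\|^2$, $g=0$, $h^*=\iota_{\{0\}}$, and $l^*=0$. Then $T(z,0)=(-z,0)$.

Now let $L_f<2$ and $n_0=\|s_0\|_N^2$. If $n_0\ge2$, take $f=0$, $g=\iota_{\{0\}}$, $h^*=\iota_{\R s_0}$, and $l^*=\|\cdot\|_N^2/n_0$. Then $T(-A^\top s_0,s_0)=(A^\top s_0,-s_0)$.

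It remains to treat $n_0<2$, in which case $A^\top s_0\ne0$. Let $t=\min\{1/2,\sqrt{1-L_f/2}\}$ and $\Lambda=\Lambda(L_f)$, and put
\[
m=\frac2\Lambda\|A^\top s_0\|^2+n_0-2\ge0,\qquad \zeta=\frac{2(1+t)(1-2t)}{1+2t^2}.
\]
Since $0\le\zeta\le2(1-t^2)$ and $\dim\cX\ge2$, there are $x,w\in\cX$ with
\[
\|x\|=1,\qquad\ip{x}{w}=\zeta,\qquad\|w\|^2=2(1-t^2)\zeta .
\]
Define $p=\frac\Lambda2\big(w-2(1+t)x\big)$. Then
\begin{align}
\ip{p}{x}&=-\frac{2t(1+4t)}{1+2t^2}=\zeta-2,\label{eq:ex1}\\
\ip{p}{2w-3x}-\frac2\Lambda\|p\|^2&=\ip{p}{w-(1-2t)x}=\frac\Lambda2\big(\|w\|^2-3\zeta+2(1+t)(1-2t)\big)=0.\label{eq:ex2}
\end{align}
By~\eqref{eq:ex1}, $p\ne0$. After applying one orthogonal transformation to $x$ and $w$, we may assume that $p=\sigma A^\top s_0$ with $\sigma>0$. Take
\[
f=\frac{\ip{w}{\cdot}^2}{2\zeta},\qquad g=\iota_{\R x},\qquad h^*=\iota_{\R s_0}+\frac m2\|\cdot\|^2,\qquad l^*=\frac12\|\cdot\|_N^2 .
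\]
If $t=1/2$, then $\zeta=0$ and $w=0$, and we take $f=0$ instead. If $t<1/2$, the Lipschitz constant of $\nabla f$ is $\|w\|^2/\zeta=2(1-t^2)=L_f$. In both cases, $\nabla f(x)=w$.

Start from $z=w-p-x$ and $s=\sigma s_0$. By~\eqref{eq:ex1}, $\ip{z}{x}=1$, so $\prox_g(z)=x$. Also, $2x-z-w-A^\top s=3x-2w$. By~\eqref{eq:ex2},
\[
\ip{A^\top s_0}{3x-2w}=-\frac{2\sigma}\Lambda\|A^\top s_0\|^2=-\sigma(m+2-n_0).
\]
Therefore, the next iterate is
\[
s^+=\frac{\sigma(1-n_0)+\ip{A^\top s_0}{3x-2w}}{1+m}\,s_0=-s,\qquad z^+=x-w+p=-z.\qedhere
\]
\end{proof}

Take $N=L_{l^*}I$ and an operator $A$ that attains its norm. Then Theorems~\ref{thm:main} and~\ref{thm:sharp} prove that~\eqref{eq:scalar} is necessary and sufficient. In finite dimensions with $\dim\cX\ge2$, they prove more: for each fixed $A$ and $N$, PD3O converges for all admissible functions and all starting points if and only if~\eqref{eq:cond} holds.

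\subsection{Loss of nonexpansiveness}\label{sec:nonexp}

Let $\cX=\cS=\R$, $\gamma=\delta=1$, $f=l^*=0$, $g=h^*=|\cdot|$, and $A=a>1$. The map $T$ is piecewise affine. On the open set where $z>1$ and the argument of $\prox_{h^*}$ lies in $(-1,1)$, its derivative is $T_1(z,s)=(z,0)$. On the open set where $|z|<1$ and that argument exceeds $1$, its derivative is
\[
T_2(z,s)=\big((1-a^2)s-az\big)\,(-a,1).
\]
Both sets are nonempty because $a^2\ne1$. If $T$ were nonexpansive in some norm on $\R^2$, then so would be $T_1$ and $T_2$. But $T_1T_2(1,0)=(a^2,0)$. Hence $T$ is nonexpansive in no norm, although Theorem~\ref{thm:main} applies for every $a^2<4/3$.

\section{Conclusion}\label{sec:conclusion}

The stepsize region of PD3O on convex problems is exactly~\eqref{eq:scalar}, and orbits of period two mark its boundary. Weak convergence, the $o(1/k)$ last-iterate rate, and the $O(1/k)$ ergodic rate hold throughout the region.

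We have not optimized the constant $C$. It deteriorates near the boundary, and for $\gamma\delta\|A\|^2\le1$ the explicit constants of~\cite{Yan} remain preferable. For a fixed $A$ in infinite dimensions, we do not decide the case in which the operator in~\eqref{eq:cond} has norm one that is not attained. The proof uses cyclic monotonicity, so it does not cover general monotone inclusions. We also leave open the exact regions of the relaxed iteration and of AFBA/PDDY.

\end{document}
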